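\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\Large\bf A Short Proof of Global Existence and\\
Asymptotic Behavior for the Quasi-linear\\
Dissipative Plate Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Liu and Kawashima on small
solutions of the quasi-linear dissipative plate equation in $\R^n$,
$n\geq2$. The dissipation of this equation degenerates at both low and high
frequencies. Cutting off the two ends at time-dependent radii turns the
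energy inequality of each order into a scalar differential inequality, and
global existence follows from a bootstrap in a single norm. One comparison
with the linear flow, started at time $t/2$, then gives the optimal decay of
$u$ and $u_t$ together with their asymptotic profile. The argument needs only
the regularity $s\geq[\frac n2]+5$.
\end{abstract}

\section{Introduction}

We are concerned with the Cauchy problem in $\R^n$, $n\geq2$, for the plate
equation
\begin{equation}\label{eq}
u_{tt}-\Delta u_{tt}+\sum_{i,j=1}^n b^{ij}(\p_x^2u)_{x_ix_j}+u_t=0,
\end{equation}
\begin{equation}\label{ic}
u(x,0)=u_0(x),\qquad u_t(x,0)=u_1(x).
\end{equation}
The real unknown $u$ is the deflection of a plate subject to friction and
rotational inertia. Let $\mathcal S_n$ be the space of real symmetric
$n\times n$ matrices, with inner product $V:V'=\sum V_{ij}V'_{ij}$. The map
$b=(b^{ij}):\mathcal S_n\to\mathcal S_n$ is smooth, and $B(V)$ denotes its
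derivative at $V$. The structural conditions are those of \cite{LK}.
\begin{enumerate}
\item[{[A1]}] $b$ is the gradient of a smooth function on $\mathcal S_n$.
In particular, $B(V)$ is a symmetric operator on $\mathcal S_n$.
\item[{[A2]}] $\gamma(\omega):=B(O)(\omega\otimes\omega):(\omega\otimes\omega)>0$
for all $\omega\in S^{n-1}$.
\end{enumerate}
Subtracting a constant from $b$ does not change \eqref{eq}, so we take
$b(O)=O$. The fourth-order part of the linearized equation has the symbol
\[
p(\xi):=\gamma(\xi/|\xi|)\,|\xi|^4\geq c_0|\xi|^4,\qquad c_0>0.
\]

Semi-linear equations with linear part
$u_{tt}-\Delta u_{tt}+\Delta^2u+u_t$ were treated by da Luz and Char\~ao
\cite{CL} for $n\leq5$, and by Sugitani and Kawashima \cite{SK} in all
dimensions. The latter showed that frequency $\xi$ is damped at the rate
$|\xi|^4/(1+|\xi|^2)^3$. Since this rate vanishes as $|\xi|\to\infty$, decay
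has to be paid for with derivatives. The same regularity loss occurs for a
model of radiating gas \cite{HK} and for the Timoshenko system \cite{IK}. For
the profiles of a related linear plate equation, see \cite{FIM}.

For the quasi-linear problem \eqref{eq}, \eqref{ic}, Liu and Kawashima
\cite{LK} proved global existence, optimal decay, and convergence to a
multiple of the fundamental solution
\[
G_0(x,t)=\mathcal F^{-1}[e^{-p(\xi)t}](x)
\]
of a fourth-order parabolic equation. Their proof builds a hierarchy of
time-weighted energy estimates by induction. It couples this hierarchy to the
linear estimates of \cite{SK} through a system of inequalities for six norms.
Duhamel's formula is estimated four times, with cases according to the
dimension and to the parity of the order of differentiation. Their sequel
\cite{LK2} also covers $n=1$, using time weights with a negative exponent. We
do not consider $n=1$ here.

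Our purpose is to prove both main theorems of \cite{LK} more simply, and in a
slightly stronger form. There are two steps.
\begin{enumerate}
\item[(1)] Outside the regions $|\xi|\lesssim t^{-1/4}$ and
$|\xi|\gtrsim t^{1/2}$, the damping rate is at least a large multiple of
$1/t$. In the first region $\hat u$ is bounded, and in the second the
top-order energy is bounded. This gives the decay of the energy of each order
directly, without induction, and closes the a priori estimate in one norm.
\item[(2)] The bounds of step (1) are strong enough to serve as initial data
at time $t/2$. On $[t/2,t]$ the nonlinear term can then be handled by the
plain energy identity, with no use of the decay of the linear flow. This
yields a single estimate that contains both theorems.
\end{enumerate}

The individual tools are known. The multipliers $\p_x^lu_t$ and $\p_x^lu$,
and the idea of closing the top-order estimate through the integrability of
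$\|(\p_x^2u_t,\p_x^3u)\|_{L^\infty}$, come from \cite{LK}. Lyapunov functions
in Fourier space go back to \cite{UKS}; see \cite{XMK} for their use in a
nonlinear problem with regularity loss. The low-frequency cut is Schonbek's
Fourier splitting \cite{Sc}. The high-frequency cut is a form of the
interpolation against a bounded higher norm due to Strain and Guo \cite{SG}.
Tan, Wang and Wang \cite{TWW} combined that interpolation with the method of
\cite{GW} for the Euler--Maxwell system, and their argument is the closest to
step (1) that we know. We quote only the Gagliardo--Nirenberg and Moser
inequalities and, for continuity in time, a classical theorem on linear
equations. No result of \cite{LK} or \cite{SK} is used, and local existence
is not assumed.

Section 2 states the results. Section 3 derives the energy inequality, and
Section 4 carries out step (1). In Section 5 we construct the solution, carry
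out step (2) and prove the first theorem. The asymptotic profile is deduced
in Section 6.

We use the following notation. The Fourier transform is
$\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dx$, and $d\xi$ is Lebesgue measure
divided by $(2\pi)^n$. We write $\|\cdot\|$ for the $L^2$ norm and $\p_x^lv$
for the full tensor of derivatives of order $l$, so that
$\|\p_x^lv\|^2=\int|\xi|^{2l}|\hat v|^2d\xi$. Also
$\|v\|_{H^k}^2=\sum_{l\leq k}\|\p_x^lv\|^2$ and
$\|v\|_{L^1_1}=\int(1+|x|)|v|\,dx$. For a matrix field $F$ we put
$\dv^2F=\sum F^{ij}_{x_ix_j}$. The integer part of a number is $[\,\cdot\,]$.
Positive constants $C$ and $c$ depend only on $n$, $s$ and $b$.

\section{Main theorems}

The loss of regularity is measured by
\begin{equation}\label{sigma}
\sigma(k):=k+\Big[\frac{n+2k-1}{4}\Big],\qquad\text{so that}\qquad
\sigma(k)-k\geq\max\Big\{0,\ \frac n4+\frac k2-1\Big\}.
\end{equation}

\begin{thm}[Global existence and optimal decay]\label{T1}
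Assume {\rm[A1]} and {\rm[A2]}. Let $n\geq2$ and let $s\geq[\frac n2]+5$ be an
integer. There is $\delta_0>0$ such that, whenever
\[
I_1:=\|u_0\|_{H^{s+1}}+\|u_1\|_{H^s}+\|(u_0,u_1)\|_{L^1}\leq\delta_0,
\]
the problem \eqref{eq}, \eqref{ic} has exactly one solution
\begin{equation}\label{class}
u\in C^0([0,\infty);H^{s+1})\cap C^1([0,\infty);H^s).
\end{equation}
For every $k\geq0$ for which the Sobolev index on the left is nonnegative,
\begin{equation}\label{decay}
\begin{split}
\|\p_x^ku(t)\|_{H^{s-1-\sigma(k)}}&\leq CI_1(1+t)^{-\frac n8-\frac k4},\\
\|\p_x^ku_t(t)\|_{H^{s-4-\sigma(k)}}&\leq CI_1(1+t)^{-\frac n8-\frac k4-1}.
\end{split}
\end{equation}
\end{thm}

\noindent{\bf Remark.}
Theorem 2.1 of \cite{LK} assumes $s\geq8$ for $n=2$, $s\geq6$ for $n=3$, and
$s\geq3[\frac n4]+5$ for $n\geq4$. Each of these implies
$s\geq[\frac n2]+5$. Its estimates have
$\max\{\sigma(k),\,k+[\frac{k+1}2]\}$ in place of $\sigma(k)$. Hence
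Theorem \ref{T1} contains it.

\medskip
We obtain the solution by Friedrichs' approximation. For $N\geq1$ let $J_N$
be the Fourier projection onto $\{|\xi|\leq N\}$, and consider
\begin{equation}\label{PN}
(1-\Delta)u_{tt}+J_N\dv^2b(\p_x^2u)+u_t=0,\qquad
(u,u_t)|_{t=0}=(J_Nu_0,J_Nu_1).
\end{equation}
On $J_NL^2$ all Sobolev norms are equivalent and dominate the $L^\infty$
norm. Thus \eqref{PN} is an ordinary differential equation in $J_NL^2$ whose
right-hand side is Lipschitz on bounded sets. It has a unique maximal
solution, which is $C^2$ in $t$ and is global if $\|u\|+\|u_t\|$ stays
bounded on bounded intervals.

\begin{prop}[A priori estimates]\label{AP}
Under the assumptions of Theorem \ref{T1}, the solution of \eqref{PN} is
global and satisfies, uniformly in $N$,
\begin{equation}\label{ap}
\|\p_x^lu_t(t)\|_{H^1}^2+\|\p_x^{l+2}u(t)\|^2\leq CI_1^2(1+t)^{-d_l},
\qquad 0\leq l\leq s-1,
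\end{equation}
where
\[
d_l:=\min\Big\{\frac n4+\frac l2+1,\ s-1-l\Big\}.
\]
\end{prop}

The second theorem identifies the leading term of the solution.

\begin{thm}[Asymptotic profile]\label{T2}
In the setting of Theorem \ref{T1}, suppose also that $u_0,u_1\in L^1_1$. Put
$M=\int(u_0+u_1)\,dx$ and
$I_2=\|u_0\|_{H^{s+1}}+\|u_1\|_{H^s}+\|(u_0,u_1)\|_{L^1_1}$. For every
$k\geq0$ for which the Sobolev index on the left is nonnegative,
\begin{equation}\label{profile}
\begin{split}
\|\p_x^k\{u(t)-MG_0(t+1)\}\|_{H^{s-2-\sigma(k)}}
&\leq CI_2(1+t)^{-\frac n8-\frac{k+1}4},\\
\|\p_x^k\p_t\{u(t)-MG_0(t+1)\}\|_{H^{s-5-\sigma(k)}}
&\leq CI_2(1+t)^{-\frac n8-\frac{k+5}4}.
\end{split}
\end{equation}
\end{thm}

This contains Theorem 2.4 of \cite{LK}, whose second estimate has $s-6$ in
place of $s-5$.

\section{Energy method}

Let $u$ solve \eqref{PN}, or solve \eqref{eq}, \eqref{ic} in the class
\eqref{class}. We refer to the latter case as $N=\infty$. Put
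\[
V=\p_x^2u,\qquad g(V)=b(V)-B(O)V=O(|V|^2),\qquad a=1+|\xi|^2.
\]
For almost every $\xi$, the function $y(t)=\hat u(\xi,t)$ satisfies
\begin{equation}\label{ode}
ay''+y'+py=f,
\end{equation}
where $f=\mathbf 1_{|\xi|\leq N}\,(\xi\otimes\xi):\widehat{g(V)}$ is
continuous in $t$ and
\begin{equation}\label{f}
|f|\leq|\xi|^2\,|\widehat{g(V)}|.
\end{equation}
We first record some elementary facts about \eqref{ode}. With a small
constant $\kappa>0$, define
\[
\rho=\frac{\kappa|\xi|^4}{a^3},\qquad
\cE[y]=a|y'|^2+p|y|^2,\qquad
\cQ[y]=\rho\,\big(2a\re(y'\bar y)+|y|^2\big).
\]

\begin{lem}\label{L1}
There are $\kappa,r_0\in(0,\frac12]$ such that the following holds for every
$\xi\neq0$, every continuous $f$, and every solution $y$ of \eqref{ode}.

{\rm(i)} $|\cQ|\leq\frac14\cE$ and\/
$\cQ'+\rho p|y|^2\leq|y'|^2+C|\xi|^{-4}|f|^2$.

{\rm(ii)} Let $t\geq t_0$. If $f=0$, then
$\cE(t)\leq Ce^{-c\rho(t-t_0)}\cE(t_0)$. If instead $y(t_0)=y'(t_0)=0$, then
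$\cE(t)\leq\int_{t_0}^t|f|^2d\tau$.

{\rm(iii)} For $|\xi|\leq r_0$, the roots $\lambda_\pm$ of
$a\lambda^2+\lambda+p=0$ are real, with
$\lambda_+-\lambda_-\geq\frac12$ and
\[
\lambda_+=-p+O(|\xi|^8)\leq-p,\qquad
\lambda_-=-1+O(|\xi|^2)\leq-\tfrac12.
\]
The functions $y_\pm:=y'-\lambda_\mp y$ satisfy
\begin{equation}\label{diag}
y_\pm'=\lambda_\pm y_\pm+\frac fa,\qquad
\p_t^jy=\frac{\lambda_+^jy_+-\lambda_-^jy_-}{\lambda_+-\lambda_-}
\quad(j=0,1).
\end{equation}
\end{lem}

\begin{proof}
We have $\rho a\leq\kappa\min\{1,|\xi|^2\}$ and $\rho\leq\kappa|\xi|^4$.
Hence $|\cQ|\leq C\kappa\cE$, and we fix $\kappa\leq\frac12$ with
$C\kappa\leq\frac14$. Multiplying \eqref{ode} by $\bar y'$ and by
$\rho\bar y$ gives
\[
\cE'+2|y'|^2=2\re(f\bar y'),\qquad
\cQ'+2\rho p|y|^2=2\rho a|y'|^2+2\rho\re(f\bar y).
\]
The second identity gives (i), because $2\rho a\leq1$ and
$2|f||y|\leq p|y|^2+|f|^2/p$. The first identity gives $\cE'\leq|f|^2$. If
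$f=0$, then adding it to (i) gives
\[
(\cE+\cQ)'\leq-|y'|^2-\rho p|y|^2\leq-\rho\cE\leq-\tfrac45\rho(\cE+\cQ).
\]
This proves (ii). For (iii), the roots are
$\lambda_\pm=(-1\pm\sqrt{1-4ap})/(2a)$, and $\lambda_+=-p-a\lambda_+^2$. The
formulas \eqref{diag} follow from $\lambda_++\lambda_-=-1/a$ and
$\lambda_+\lambda_-=p/a$.
\end{proof}

Next we recall Moser's calculus inequalities \cite[Proposition 2.1]{Ma}. For
$l\geq1$,
\begin{align*}
\|\p_x^l(vw)\|
&\leq C\big(\|v\|_{L^\infty}\|\p_x^lw\|+\|w\|_{L^\infty}\|\p_x^lv\|\big),\\
\|\p_x^l(vw)-v\p_x^lw\|
&\leq C\big(\|\p_xv\|_{L^\infty}\|\p_x^{l-1}w\|
+\|w\|_{L^\infty}\|\p_x^lv\|\big),
\end{align*}
and $\|\p_x^lh(v)\|\leq C_h\|\p_x^lv\|$ if $h$ is smooth and
$\|v\|_{L^\infty}\leq1$. Put $R_l:=\p_x^lb(V)-B(V)\p_x^lV$. Then
\[
\p_xR_l=\big\{\p_x^l(B(V)\p_xV)-B(V)\p_x^l\p_xV\big\}-(\p_xB(V))\,\p_x^lV,
\]
and the braces vanish when $l=0$. Also $g(V)=h(V)V$ with $h$ smooth and
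$h(O)=0$. Therefore, if $\|V\|_{L^\infty}\leq1$ and $0\leq l\leq s-1$,
\begin{equation}\label{moser}
\|\p_x^lg(V)\|\leq C\|V\|_{L^\infty}\|\p_x^lV\|,\qquad
\|\p_xR_l\|\leq C\|\p_xV\|_{L^\infty}\|\p_x^lV\|.
\end{equation}

The energy and the dissipation of order $l$ are
\[
E_l=\int|\xi|^{2l}\cE[\hat u]\,d\xi,\qquad
D_l=\int|\xi|^{2l}\big(|\hat u_t|^2+\rho p|\hat u|^2\big)d\xi.
\]
Note that $E_l$ is comparable to the left-hand side of \eqref{ap}. We also
put
\[
W=(\p_x^2u,\p_xu_t),\qquad \mu=\|\p_xW\|_{L^\infty}+\|W\|_{L^\infty}^2,
\]
so that $\|\p_x^lW\|^2\leq CE_l$. Fix $\bar\delta\in(0,1]$ such that, in
operator norm,
\begin{equation}\label{small}
|B(V')-B(O)|\leq c_0/4\qquad\text{for }|V'|\leq\bar\delta.
\end{equation}

\begin{prop}\label{P1}
Let $u$ solve \eqref{PN} on $[0,T]$ with $\|V\|_{L^\infty}\leq\bar\delta$.
For $0\leq l\leq s-1$ there is a function $L_l(t)$ such that
\begin{equation}\label{lyap}
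\tfrac12E_l\leq L_l\leq\tfrac32E_l,\qquad L_l'+D_l\leq C\mu L_l.
\end{equation}
\end{prop}

\begin{proof}
Each component $w$ of $\p_x^lu$ satisfies
\begin{equation}\label{weq}
(1-\Delta)w_{tt}+J_N\dv^2\big(B(V)\p_x^2w+R_l\big)+w_t=0,
\end{equation}
with the corresponding component of $R_l$. Multiply by $2w_t$, integrate, and
sum over the components. The projection disappears, since $J_Nw_t=w_t$. By
the symmetry of $B(V)$, the quantity
\[
\tilde E_l:=\|w_t\|_{H^1}^2+\int B(V)\p_x^2w:\p_x^2w\,dx
\]
satisfies
\[
\tilde E_l'+2\|\p_x^lu_t\|^2
=\int B(V)_t\,\p_x^2w:\p_x^2w\,dx+2\int\dv R_l\cdot\nabla w_t\,dx
\leq C\mu E_l,
\]
where we used \eqref{moser}. Next, Lemma \ref{L1}(i), \eqref{f} and
\eqref{moser} give
\[
\frac{d}{dt}\int|\xi|^{2l}\cQ[\hat u]\,d\xi
+\int|\xi|^{2l}\rho p|\hat u|^2d\xi
\leq\|\p_x^lu_t\|^2+C\|\p_x^lg(V)\|^2
\leq\|\p_x^lu_t\|^2+C\mu E_l.
\]
Put $L_l=\tilde E_l+\int|\xi|^{2l}\cQ[\hat u]\,d\xi$. By \eqref{small} we have
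$|\tilde E_l-E_l|\leq\frac14E_l$, and $|\cQ|\leq\frac14\cE$, so
$|L_l-E_l|\leq\frac12E_l$. Adding the two differential inequalities
completes the proof.
\end{proof}

\section{Decay estimates for the energy}

In this section we prove Proposition \ref{AP}. The norm used in the bootstrap
is
\[
X=X(T):=\max_{0\leq l\leq s-1}\ \sup_{0\leq t\leq T}\
(1+t)^{d_l/2}E_l(t)^{1/2}.
\]

\begin{lem}\label{L2}
There is $\eta\in(0,1]$ with the following property. If $N\leq\infty$ and
$X(T)\leq\eta$, then on $[0,T]$
\begin{equation}\label{sup}
\|W(t)\|_{L^\infty}\leq CX(1+t)^{-1}\leq\bar\delta/2,\qquad
\int_0^T\mu\,dt\leq C,
\end{equation}
and $y=\hat u$ satisfies
\begin{equation}\label{low}
|y_\pm(t)-e^{\lambda_\pm t}y_\pm(0)|\leq CX^2|\xi|^2
\qquad\text{for }|\xi|\leq r_0.
\end{equation}
\end{lem}

\begin{proof}
Let $\nu=[\frac n2]+1$. Since $n\geq2$ and $s\geq\nu+4$, we have
$2\leq\nu\leq n$ and
\[
d_0\geq\tfrac32,\qquad d_2,\,d_\nu\geq\tfrac52,\qquad
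d_l\geq2\quad(1\leq l\leq\nu+1).
\]
The Gagliardo--Nirenberg inequality with
$\theta=\frac n{2\nu}\in[\frac12,1)$ gives
\[
\|W\|_{L^\infty}\leq C\|W\|^{1-\theta}\|\p_x^\nu W\|^\theta
\leq CX(1+t)^{-\frac34-\frac\theta2}\leq CX(1+t)^{-1}.
\]
This is at most $\bar\delta/2$ if $\eta$ is small. Now let
$\vartheta=\frac1{2\nu}$. The function
$|\xi|^{-\vartheta}a^{-\nu(1-\vartheta)/2}$ belongs to $L^2$, because
$\vartheta<\frac n2<\vartheta+\nu-\frac12$. The Cauchy--Schwarz and H\"older
inequalities therefore give
$\|\hat v\|_{L^1}\leq C\|\p_xv\|^\vartheta\|v\|_{H^\nu}^{1-\vartheta}$. With
$v=\p_xW$ we obtain
\[
\|\p_xW\|_{L^\infty}\leq CX(1+t)^{-\frac54\vartheta-(1-\vartheta)}
=CX(1+t)^{-1-\frac\vartheta4}.
\]
This proves \eqref{sup}. Finally, \eqref{f} gives
$|f|\leq C|\xi|^2\|V\|^2\leq C|\xi|^2X^2(1+t)^{-3/2}$. Since
$\lambda_\pm\leq0$, integrating the first equation in \eqref{diag} gives
\eqref{low}.
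\end{proof}

\begin{proof}[Proof of Proposition \ref{AP}]
Let $u$ solve \eqref{PN} on $[0,T]$ with $X=X(T)\leq\eta$, and put
$K=I_1+X^2$. Two bounds are immediate:
\begin{equation}\label{ends}
E_{s-1}(t)\leq CI_1^2,\qquad\qquad
|\hat u(\xi,t)|\leq CK\quad(|\xi|\leq r_0).
\end{equation}
The first follows from \eqref{lyap}, \eqref{sup} and Gronwall's inequality.
The second follows from \eqref{diag} and \eqref{low}, since
$|y_\pm(0)|\leq CI_1$.

Let $\Lambda\geq1$. For $|\xi|\leq\Lambda^{1/2}$ we have $a\leq2\Lambda$. If
in addition $|\xi|\geq r_0\Lambda^{-1/4}$, then
$\rho\geq\frac\kappa8\min\{|\xi|^4,|\xi|^{-2}\}\geq c/\Lambda$. Hence, by
\eqref{ends},
\begin{align*}
E_l&\leq C\Lambda D_l
+\int_{|\xi|\leq r_0\Lambda^{-1/4}}|\xi|^{2l}p|\hat u|^2d\xi
+\int_{|\xi|\geq\Lambda^{1/2}}|\xi|^{2l}\cE[\hat u]\,d\xi\\
&\leq C\Lambda D_l+CK^2\Lambda^{-(\frac n4+\frac l2+1)}
+CI_1^2\Lambda^{-(s-1-l)}\\
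&\leq C\Lambda D_l+CK^2\Lambda^{-d_l}.
\end{align*}
Inserting this in \eqref{lyap}, we find $c_1>0$, independent of $\Lambda$,
such that
\[
L_l'+\frac{c_1}{\Lambda}L_l\leq C\mu L_l+CK^2\Lambda^{-d_l-1}.
\]
At time $t$ we choose $\Lambda=1+c_1t/s$. Since $d_l+1\leq s$,
\[
(\Lambda^{d_l+1}L_l)'\leq C\mu\,\Lambda^{d_l+1}L_l+CK^2.
\]
Gronwall's inequality and \eqref{sup} give
$\Lambda^{d_l+1}L_l\leq CK^2(1+t)$, and so $E_l\leq CK^2(1+t)^{-d_l}$. We
have shown that
\[
X(T)\leq\eta\quad\Longrightarrow\quad X(T)\leq C\big(I_1+X(T)^2\big).
\]
The function $X(T)$ is continuous and $X(0)\leq CI_1$. If $\delta_0$ is small,
it follows that $X(T)\leq CI_1\leq\eta$ on the whole interval of existence.
In particular $\|u_t\|\leq CI_1$ and $\|u\|\leq CI_1(1+t)$, so the solution
is global.
\end{proof}

\section{Proof of Theorem \ref{T1}}

{\bf Existence and uniqueness.}
We pass to the limit in the usual way. Suppose that $u$ and $\tilde u$ solve
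\eqref{eq} with right-hand sides $F$ and $\tilde F$, and that
$V=\p_x^2u$ and $\tilde V=\p_x^2\tilde u$ are bounded by $\bar\delta$. Then
$w=u-\tilde u$ satisfies
\[
(1-\Delta)w_{tt}+\dv^2(\tilde B\p_x^2w)+w_t=F-\tilde F,\qquad
\tilde B=\int_0^1B\big(\tilde V+\theta(V-\tilde V)\big)d\theta.
\]
By \eqref{small}, the quantity
$Z=\|w_t\|_{H^1}^2+\int\tilde B\p_x^2w:\p_x^2w\,dx$ is comparable to
$\|w_t\|_{H^1}^2+\|\p_x^2w\|^2$. Multiplying by $2w_t$ gives
\begin{equation}\label{stab}
Z'\leq C\|(V_t,\tilde V_t)\|_{L^\infty}Z+\|F-\tilde F\|^2.
\end{equation}

The solution $u^N$ of \eqref{PN} solves \eqref{eq} with the right-hand side
$(1-J_N)\dv^2b(\p_x^2u^N)$. Its $L^2$ norm is at most
$N^{-1}\|\dv^2b(\p_x^2u^N)\|_{H^1}\leq CN^{-1}$. By \eqref{stab} and
\eqref{sup}, $(u^N)$ is a Cauchy sequence in
$C^0([0,T];H^2)\cap C^1([0,T];H^1)$ for every $T$. Interpolating with
\eqref{ap}, we see that it converges in
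$C^0([0,T];H^s)\cap C^1([0,T];H^{s-1})$. The limit $u$ solves \eqref{eq},
\eqref{ic}, and it satisfies \eqref{ap} by weak lower semicontinuity.

For continuity in the top norm we use the following linear theorem
\cite[Chapter 3, Theorems 8.1 and 8.2]{LM}. Let $\mathcal V\subset\mathcal H$
be separable Hilbert spaces, with dense and continuous embedding. Let
$\mathfrak a(t;\cdot,\cdot)$ be bounded symmetric forms on $\mathcal V$, of
class $C^1$ in $t\in[0,T]$, such that
$\mathfrak a(t;\varphi,\varphi)+\|\varphi\|_{\mathcal H}^2
\geq c\|\varphi\|_{\mathcal V}^2$. Given $F\in L^2(0,T;\mathcal H)$ and data
in $\mathcal V\times\mathcal H$, the equation
\[
\frac{d^2}{dt^2}(w,\varphi)_{\mathcal H}+\mathfrak a(t;w,\varphi)
=(F,\varphi)_{\mathcal H}\qquad(\varphi\in\mathcal V)
\]
has exactly one solution with $w\in L^2(0,T;\mathcal V)$ and
$w'\in L^2(0,T;\mathcal H)$, and this solution belongs to
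$C^0([0,T];\mathcal V)\cap C^1([0,T];\mathcal H)$.

Each component $w$ of $\p_x^{s-1}u$ solves \eqref{weq} without $J_N$. This is
an equation of the above form, with $\mathcal V=H^2$, $\mathcal H=H^1$ and
\[
\mathfrak a(t;w,\varphi)=\int B(V)\p_x^2w:\p_x^2\varphi\,dx,\qquad
F=-(1-\Delta)^{-1}(w_t+\dv^2R_{s-1}).
\]
Here $B(V)\in C^1([0,T];L^\infty)$ because $s-3>\frac n2$. Coercivity follows
from \eqref{small}, and $F\in L^\infty(0,T;H^1)$ by \eqref{moser}. Thus $u$
belongs to the class \eqref{class}.

Let $\tilde u$ be another solution in this class, and suppose that
$(\tilde u,\tilde u_t)=(u,u_t)$ up to some time $t_0\geq0$. Since
$\|V\|_{L^\infty}\leq\bar\delta/2$, we have
$\|\tilde V\|_{L^\infty}\leq\bar\delta$ slightly beyond $t_0$. There
\eqref{stab} gives $\tilde u=u$. Hence the two solutions agree for all time.

\medskip
\noindent{\bf Optimal decay.}
We compare $u$ with
\[
U(t):=G_0(t+1)*(u_0+u_1),\qquad\text{for which}\qquad
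\p_t^j\hat U=(-p)^je^{-p(1+t)}(\hat u_0+\hat u_1).
\]
By scaling, for each $k\geq0$,
\begin{equation}\label{heat}
\big\||\xi|^ke^{-p(1+t)/2}\big\|_{L^2_\xi}=C_k(1+t)^{-\frac n8-\frac k4}.
\end{equation}

\begin{prop}\label{P2}
For $j=0,1$ and $0\leq m\leq s-1-j$,
\begin{equation}\label{comp}
\|\p_x^m\p_t^j(u-U)(t)\|\leq
CI_1\Big\{(1+t)^{-\frac n8-\frac{m+1}4-j}+(1+t)^{-\frac{s-m-j}2}\Big\}.
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{L2} applies to $u$, with $X\leq CI_1$. Fix $t$, put $l=m+j$ and
$y=\hat u$, and let $z$ be the solution of $az''+z'+pz=0$ with
$(z,z')=(y,y')$ at time $t/2$.

We first estimate $y-z$. Lemma \ref{L1}(ii) and \eqref{f} give
$\cE[y-z](t)\leq|\xi|^4\int_{t/2}^t|\widehat{g(V)}|^2d\tau$, and hence
\[
|\p_t^j(y-z)(t)|^2\leq C|\xi|^{2j}\int_{t/2}^t|\widehat{g(V)}|^2d\tau.
\]
By \eqref{moser}, \eqref{sup} and \eqref{ap},
\[
\int|\xi|^{2m}|\p_t^j(y-z)(t)|^2d\xi
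\leq C\int_{t/2}^t\|V\|_{L^\infty}^2E_l\,d\tau
\leq CI_1^4(1+t)^{-1-d_l}.
\]
This is consistent with \eqref{comp}, because
$\frac12(1+d_l)=\min\{\frac n8+\frac{m+j}4+1,\ \frac{s-m-j}2\}$ and
$\frac j4+1\geq\frac14+j$. It remains to estimate $z-\hat U$.

For $|\xi|\geq r_0$ we have $\rho\geq c|\xi|^{-2}$, so
$e^{-c\rho t}\leq C\big(|\xi|^2/(1+t)\big)^{s+1-l}$. Lemma \ref{L1}(ii) gives
\[
|\xi|^{2m}|\p_t^jz(t)|^2\leq C|\xi|^{2l-4}\cE[z](t)
\leq C(1+t)^{-(s+1-l)}|\xi|^{2(s-1)}\cE[y](t/2).
\]
The integral of the right-hand side is at most $CI_1^2(1+t)^{-(s+1-l)}$, by
\eqref{ap} at order $s-1$. On the same region, the $L^2$ norm of
$|\xi|^m\p_t^j\hat U$ is at most $CI_1e^{-ct}$.

For $|\xi|\leq r_0$ we use Lemma \ref{L1}(iii). We have
$z_\pm(t)=e^{\lambda_\pm t/2}y_\pm(t/2)$. Moreover,
\begin{gather*}
y_+(0)=\hat u_1-\lambda_-\hat u_0=\hat u_0+\hat u_1+O(I_1|\xi|^2),\\
|e^{\lambda_+t}-e^{-p(1+t)}|\leq C(|\xi|^8t+|\xi|^4)e^{-pt}
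\leq C|\xi|^4e^{-pt/2}.
\end{gather*}
Together with \eqref{low} at time $t/2$, these give
\[
z_+(t)=\hat U(t)+O\big(I_1|\xi|^2e^{-pt/2}\big),\qquad
z_-(t)=O\big(I_1e^{-t/4}\big).
\]
Since $\lambda_+^j/(\lambda_+-\lambda_-)=(-p)^j+O(|\xi|^{4j+2})$, the second
formula in \eqref{diag} yields
\[
|\p_t^j(z-\hat U)(t)|\leq CI_1\big(|\xi|^{4j+2}e^{-pt/2}+e^{-t/4}\big).
\]
By \eqref{heat}, the $L^2$ norm of $|\xi|^m\p_t^j(z-\hat U)$ on
$\{|\xi|\leq r_0\}$ is at most $CI_1(1+t)^{-\frac n8-\frac{m+2}4-j}$. This
proves \eqref{comp}.
\end{proof}

To deduce \eqref{decay}, let $j\in\{0,1\}$ and
$k\leq m\leq k+s-1-3j-\sigma(k)$. By \eqref{sigma}, we have $m\leq s-1-j$ and
\begin{equation}\label{count}
\frac{s-m-j}2\geq\frac{1+2j+\sigma(k)-k}2\geq\frac n8+\frac k4+j.
\end{equation}
So the right-hand side of \eqref{comp} is at most
$CI_1(1+t)^{-\frac n8-\frac k4-j}$. By \eqref{heat} and
$|\hat u_0+\hat u_1|\leq CI_1$, the same bound holds for
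$\|\p_x^m\p_t^jU(t)\|$. Summing over $m$ gives \eqref{decay}, and the proof
of Theorem \ref{T1} is complete. \qed

\section{Asymptotic profile}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $j\in\{0,1\}$ and $k\leq m\leq k+s-2-3j-\sigma(k)$. The upper limit for
$m$ is one less than in \eqref{count}, so now
$\frac{s-m-j}2\geq\frac n8+\frac k4+j+\frac12$. Proposition \ref{P2} gives
\[
\|\p_x^m\p_t^j(u-U)(t)\|\leq CI_1(1+t)^{-\frac n8-\frac{k+1}4-j}.
\]
On the other hand, $|\hat u_0+\hat u_1-M|\leq CI_2|\xi|$. Hence, by
\eqref{heat},
\[
\|\p_x^m\p_t^j\{U(t)-MG_0(t+1)\}\|
\leq CI_2\big\||\xi|^{m+4j+1}e^{-p(1+t)}\big\|_{L^2_\xi}
\leq CI_2(1+t)^{-\frac n8-\frac{m+1}4-j}.
\]
Since $I_1\leq I_2$ and $m\geq k$, adding these estimates and summing over
$m$ gives \eqref{profile}.
\end{proof}

\end{document}
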